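\documentclass[prd,twocolumn,amsmath,amssymb]{revtex4-1}
\def\bra{\langle}
\def\ket{\rangle}
\def\R{\mathbb{R}}
\def\Tr{\mathrm{Tr}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{When does wavelet-based quantum field theory have a Landau pole?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Altaisky and Hnatich [arXiv:2302.11340] found that the one-loop sum of fluctuations between a large scale $L$ and the observation scale $A$ leaves the coupling $\lambda_A$ of wavelet-based $\phi^4$ theory finite. We study this question without expanding in the coupling. As in their work, the mass and the coupling depend on scale and the field is not renormalized. For a one-component field we prove that the exact renormalization conditions have a solution at every $A>0$, for every isotropic admissible wavelet, every dimension, and arbitrarily strong coupling. All solutions obey a power bound uniform in the volume. For Gaussian wavelets in four dimensions it reads $\lambda_A\le C(L/A)^5\ln^{7/2}(2L/A)$. The absence of the pole does not extend to all models: for band-limited wavelets, the exact coupling of the four-dimensional $O(N)$ model can diverge at a finite scale whenever $N\ge15$.
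\end{abstract}
\maketitle

\section{Introduction}
The Landau pole is as old as the running coupling itself. The summation of leading logarithms in quantum electrodynamics showed that the bare charge needed to reproduce a given physical charge becomes infinite at a finite cutoff \cite{LAK}. The same happens in the one-loop renormalization group (RG) of four-dimensional $\phi^4$ theory \cite{WK}, and in the $O(N)$ model at $N=\infty$ \cite{CJP}. At finite $N$ the pole lies outside the domain of perturbation theory, so other methods must decide whether it exists.

Most exact results concern the lattice. Schrader formulated lattice renormalization as the problem of inverting the map from bare parameters to normalization constants \cite{Schrader}. Correlation inequalities later showed that the continuum limits are Gaussian for $d>4$ \cite{Aizenman,Frohlich} and for $d=4$ \cite{ADC}. These proofs need a ferromagnetic interaction, which a smooth momentum cutoff generally does not provide. Constructive RG methods do without it, but require a small bare coupling \cite{GK,FMRS}. Among recent works, Borji treats arbitrary bare coupling in a second-order mean-field hierarchy \cite{Borji}, Wagner finds at one loop that ultraviolet form factors do not by themselves remove the pole \cite{Wagner}, and Ragin discusses its removal by terms invisible in perturbation theory, leaving the interacting finite-$N$ problem open \cite{Ragin}.

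In wavelet-based field theory \cite{A2010,A2016} the field is decomposed into scale components, and only the scales larger than the observation scale $A$ enter the loops. Altaisky and Hnatich \cite{AH} summed the one-loop contribution of a finite shell of scales $(A,L)$, without field renormalization, and obtained
\begin{equation}
\lambda_A=\lambda_L+\tfrac32\lambda_L^2\,[X(A)-X(L)], \label{AH}
\end{equation}
where $X$ is the ``fish'' integral. Since \eqref{AH} is finite, they concluded that there is no Landau pole, and suggested that this conclusion is general. To our knowledge it has not been tested beyond one loop. A test is needed, because any truncated series is finite whether or not the exact coupling has a pole. Moreover, \eqref{AH} depends on how the range of scales is subdivided, and its iteration over thin shells restores the pole.

In this paper we replace \eqref{AH} by exact equations, which require the theory at each scale $A$ to reproduce the same large-scale moments. For a one-component field we prove that they are solvable for all $A>0$ and bound all their solutions (Theorem~\ref{th1}). On a lattice the same equations can fail to be solvable. For the $O(N)$ model with a band-limited wavelet and $N\ge2d+7$ we prove that a pole does occur at strong coupling, although the analogue of \eqref{AH} is finite (Theorem~\ref{th2}). Both results concern finite $A$. We do not construct a continuum limit.

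{\em Section~\ref{stat}} expresses the renormalization conditions through a block field. In {\em Sec.~\ref{wav}} we define the wavelet model nonperturbatively and recover \eqref{AH}. {\em Section~\ref{one}} treats the one-component model, and {\em Sec.~\ref{ON}} the $O(N)$ model. The last section discusses the limits of the results. Two technical estimates are given in the Appendices.

\section{Renormalization conditions in terms of statistical mechanics\label{stat}}
Let $\phi(x)$ be a real $N$-component field in a periodic $d$-dimensional cube of volume $V\ge L^d$. Its state at the scale $L$ is described by the block field
\begin{equation}
\Phi=\int\rho(x)\phi(x)\,d^dx,\quad \int|x|\rho(x)\,d^dx\le c_0L, \label{block}
\end{equation}
where $\rho$ is a bounded probability density and $|x|$ is the distance from the origin. The case $V=L^d$, $\rho=1/V$, in which $L$ is the size of the system, will be called the {\em box scheme}.

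The large-scale data are a coupling $\bar\lambda>0$ and a squared mass $\bar m^2$ of either sign. They define the Landau distribution
$$
P(t)\propto\exp\Bigl[-L^d\Bigl(\frac{\bar m^2}{2}|t|^2+\frac{\bar\lambda}{4!}|t|^4\Bigr)\Bigr],\quad t\in\R^N.
$$
Let $M_j$ be the mean of $|t|^j$, and put $\sigma^2=M_2$, $R=M_4/M_2^2$. The renormalization conditions are
\begin{equation}
\bra|\Phi|^2\ket=\sigma^2,\qquad \bra|\Phi|^4\ket=R\sigma^4. \label{rc}
\end{equation}
The use of the ratio $R$ as a measure of coupling is due to Binder \cite{Binder}.

The map $(\bar\lambda,\bar m^2)\mapsto(\sigma,R)$ is a diffeomorphism onto
\begin{equation}
\sigma>0,\qquad 1<R<1+2/N. \label{range}
\end{equation}
Indeed, up to constant factors $(M_4,M_2)$ is the gradient of the logarithm of the partition function. Its Hessian is a positive definite covariance matrix, so the map is injective with nonzero Jacobian. Integration by parts gives
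$$
(N+2)M_2^2-NM_4=\tfrac16L^d\bar\lambda\,(M_2M_6-M_4^2)>0,
$$
and clearly $M_4>M_2^2$. The two ends of the interval for $R$ are approached as $\bar m^2\to\pm\infty$, and any $\sigma$ is obtained by rescaling $t$.

For $N=1$ in the box scheme, the conditions \eqref{rc} fix the zero-momentum vertex functions,
\begin{equation}
\Gamma^{(2)}=\frac1{V\sigma^2},\qquad \Gamma^{(4)}=\frac{3-R}{V\sigma^4}. \label{vert}
\end{equation}
Every distribution with a density has $R>1$. Thus \eqref{range} contains all positive values of $\Gamma^{(4)}$ that are possible at a given $\Gamma^{(2)}$.

\section{Wavelet-based models beyond perturbation theory\label{wav}}
\subsection{Mother wavelets and cutoff functions}
Let $\chi\in L^2(\R^d)$ be an isotropic wavelet that is admissible, $0<C_\chi=\int_0^\infty|\tilde\chi(a)|^2da/a<\infty$ \cite{Daub}. Assembling a field from its components of scales $a\ge A$ multiplies its Fourier transform by $f(A|k|)$, where \cite{A2010,AH}
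$$
f(x)=\frac1{C_\chi}\int_x^\infty|\tilde\chi(a)|^2\frac{da}{a}.
$$
This function is continuous and nonincreasing, and $f(0)=1$. Since $\int_0^\infty|\tilde\chi|^2a^{d-1}da$ is finite, {\em every} such wavelet satisfies
\begin{equation}
f(x)\le c_\chi x^{-d}. \label{fpow}
\end{equation}
The derivatives of the Gaussian used in \cite{AH} have $f(x)=\Gamma(n,x^2)/\Gamma(n)$, and hence
\begin{equation}
f(x)\le c_1e^{-c_2x^2},\qquad c_2>0. \label{fg}
\end{equation}
The bound \eqref{fg} also holds for {\em band-limited} wavelets, for which $f(x)>0$ exactly when $x<x_0$, with $x_0$ finite.

\subsection{Functional measure}
From now on $\phi$ is the field assembled from the scales $a\ge A$. Its free propagator is $f^2(A|k|)/(k^2+\mu^2)$, and the interaction is
$$
\int\Bigl[\frac{r-\mu^2}{2}|\phi|^2+\frac\lambda{4!}|\phi|^4\Bigr]d^dx .
$$
Here $\lambda=\lambda_A$ and $r=m_A^2$ are the parameters at the scale $A$. For $r=\mu^2$ this gives the loop integrals of \cite{AH}. We keep an arbitrary reference mass $\mu>0$ fixed, so that the model remains defined when $r$ becomes negative.

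Write $\phi=\varphi+\zeta$, with $\varphi$ constant and $\zeta=V^{-1/2}\sum_{k\ne0}\phi_ke^{\imath kx}$. Moving the $\mu^2$ term into the Gaussian weight, we obtain the probability measure
\begin{equation}
Z^{-1}e^{-U}d\varphi\,d\gamma(\zeta),\qquad U=\int u(\phi(x))\,d^dx. \label{meas}
\end{equation}
Here $u(t)=r|t|^2/2+\lambda|t|^4/4!+\mathrm{const}$, normalized by $\min u=0$. Under the Gaussian measure $\gamma$, each component of $\phi_k$ has variance $1/q_k$, where
\begin{equation}
q_k=\frac{k^2+\mu^2}{f^2(A|k|)}-\mu^2\ge\frac{k^2}{f^2(A|k|)},\qquad q_0=0. \label{q}
\end{equation}
Modes with $f=0$ are absent, and at $A=\infty$ we have $\zeta=0$. By \eqref{fpow}, $\sum_{k\ne0}1/q_k$ converges, so \eqref{meas} is well defined. It is translation invariant, and we omit $x$ in one-point averages such as $\bra\phi^2\ket$.

The moments of $\Phi$ are jointly continuous in $A\in(0,\infty]$ and $(\lambda,r)\in\Omega=(0,\infty)\times\R$, and also at the boundary points $\lambda=0$, $r>0$. To see this, represent $\phi_k$ as $q_k^{-1/2}$ times a standard Gaussian variable. Since $1/q_k$ is continuous and monotone in $A$, the field $\zeta$ is continuous in $A$ in the $L^4$ norm over space and randomness. Locally uniformly in the parameters, $u(t)\ge c|t|^2-C$ with $c>0$. Also $|\Phi|\le\|\rho\|\|\phi\|$, where $\|\cdot\|$ is the $L^2$ norm on the cube. The integrands are therefore bounded by $Ce^{-c'|\varphi|^2}$, and dominated convergence applies.

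\subsection{Exact finite-shell equations}
We regard \eqref{rc} as two equations for $(\lambda,r)$ at a given $A$. They involve no subdivision of the range of scales. At $A=\infty$, by Sec.~\ref{stat}, they have a unique and nondegenerate solution $(\lambda,r)=(\bar\lambda,\bar m^2)L^d/V$. The connected component of this initial point in the set of solutions $(A,\lambda,r)\in(0,\infty]\times\Omega$ will be called the {\em trajectory}. It has a {\em Landau pole} at $A_P>0$ if it contains points with $A_j\to A_P$ and $\lambda_j\to\infty$.

We use the Leray--Schauder continuation theorem \cite{LS,Mawhin} in the following form. Let $F:[0,1]\times\Omega\to\R^2$ be continuous, and let $F(0,\cdot)$ have exactly one zero, with nonzero Jacobian. Then the component of $F^{-1}(0)$ containing this zero either meets $\{1\}\times\Omega$ or is not compact. With $A_0/A$ as the parameter, this gives an alternative for each $A_0>0$: {\em either the trajectory reaches $A=A_0$, or it contains a sequence with $A_j\ge A_0$ along which $(\lambda_j,r_j)$ leaves every compact subset of $\Omega$.}

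To compare with \cite{AH}, take $N=1$, the box scheme, and $\bar m^2=\mu^2$. Expanding the vertices \eqref{vert} of the measure \eqref{meas} gives
\begin{align*}
\Gamma^{(2)}&=r+\tfrac12\lambda T(A)+O(\lambda^2),\\
\Gamma^{(4)}&=\lambda-\tfrac32\lambda^2X(A)+O(\lambda^3),
\end{align*}
with $T=V^{-1}\sum_k(q_k+r)^{-1}$ and $X=V^{-1}\sum_k(q_k+r)^{-2}$. For fixed $A_0$ and small $\bar\lambda$, the implicit function theorem yields a piece of the trajectory over $A\ge A_0$, on which
\begin{align*}
\lambda_A&=\lambda_{A'}+\tfrac32\lambda_{A'}^2[X(A)-X(A')]+O(\bar\lambda^3),\\
m_A^2&=m_{A'}^2-\tfrac12\lambda_{A'}[T(A)-T(A')]+O(\bar\lambda^2).
\end{align*}
Here $T$ and $X$ may be taken at $r=\mu^2$, where $(q_k+r)^{-1}=f^2/(k^2+\mu^2)$. For $A'=L$ these are the finite-shell equations of \cite{AH} at zero external momentum, with sums in place of integrals.

\section{The one-component $\phi^4$ model\label{one}}
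Let $N=1$. A large coupling forces $|\phi|$ to be nearly constant. A smooth field with nearly constant modulus rarely changes sign, so $R$ must be close to 1. A fixed $R>1$ therefore limits the coupling. We now make this argument quantitative.

\subsection{Mean energy of fluctuations}
Let $v\ge0$ be the minimum point of $u$, and let $\omega=u''(v)$. For $r\ge0$ we have $v=0$ and $\omega=r$. For $r<0$ we have $u=\lambda(t^2-v^2)^2/24$ and $\omega=-2r=\lambda v^2/3$. In both cases
\begin{equation}
u(\phi)\ge\max\Bigl\{\frac{\omega w^2}{8},\frac{\lambda w^4}{24}\Bigr\},\qquad w=|\phi|-v. \label{ulow}
\end{equation}
For an auxiliary squared mass $b>0$ with $b\ge\omega$, define
\begin{align*}
n(b)&=\frac1V\sum_{k\ne0}\ln\Bigl(1+\frac b{q_k}\Bigr),\\
T_b&=\frac1V\sum_k\frac1{q_k+b}\le\frac{n(b)+V^{-1}}{b},\\
H&=\frac14\sum_{k\ne0}\min(b,q_k)|\phi_k|^2 .
\end{align*}

To bound $Z$ from below, compare $u$ with $b(t-v)^2/2$. In the corresponding Gaussian measure $\phi(x)-v$ has mean zero and variance $T_b$. The mean difference of the two potentials is $(\omega-b)T_b/2+\lambda T_b^2/8\le\lambda T_b^2/8$. Jensen's inequality gives
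\begin{equation}
Z\ge\sqrt{\frac{2\pi}{bV}}\,\exp\Bigl[-\frac V2n(b)-\frac{V\lambda}8T_b^2\Bigr]. \label{Zlow}
\end{equation}
Next, Jensen's inequality for the average over $x$ gives, for every $\zeta$,
$$
\int e^{-U/2}d\varphi\le I:=\int e^{-Vu(t)/2}dt,
$$
and \eqref{ulow} implies
\begin{equation}
I\le C\min\{(\omega V)^{-1/2},(\lambda V)^{-1/4}\}. \label{I}
\end{equation}
Since $(1-t/2)^{-1}\le1+t$ for $0\le t\le1$, we also have $\int e^Hd\gamma\le e^{Vn(b)/2}$. Thus $Z\bra e^{U/2+H}\ket\le Ie^{Vn(b)/2}$. Using \eqref{Zlow} and Jensen's inequality once more, we get
\begin{equation}
\frac{\bra u\ket}2+\frac{\bra H\ket}V\le n(b)+\frac\lambda8T_b^2+\frac1V\ln\bigl(I\sqrt{bV}\bigr). \label{energy}
\end{equation}

\subsection{Upper bound on the coupling}
In this subsection $C$ depends only on $d$ and $c_0$. Assume that $\bra\phi^2\ket\ge\sigma^2$, as follows from \eqref{rc}. Put
\begin{gather*}
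b=\omega+\lambda\sigma^2,\qquad \beta=b\sigma^2L^d,\\
\eta=\frac{L^dn(b)+\ln(2+\beta)}\beta .
\end{gather*}
Let $K$ be such that $q_k\ge b$ for $|k|>K$, and let $\phi_>$ be the part of $\phi$ with $|k|>K$.

By \eqref{I}, $I\sqrt{bV}\le C+C(\lambda\sigma^4V)^{1/4}\le C(2+b\sigma^2V)$. The function $V^{-1}\ln(2+b\sigma^2V)$ decreases with $V$, so the last term of \eqref{energy} is at most $Cb\sigma^2\eta$. Also $n(b)\le b\sigma^2\eta$ and $T_b\le C\sigma^2\eta$. For $\eta\le1$ we conclude that
\begin{equation}
\bra u\ket+b\bra\phi_>^2\ket\le Cb\sigma^2\eta. \label{small}
\end{equation}

Let $y=\bra w^2\ket/\sigma^2$. By \eqref{ulow} and \eqref{small},
$$
b\min(y,y^2)\le\omega y+\lambda\sigma^2y^2\le Cb\eta .
$$
Hence there is a constant $\eta_0\in(0,1]$ such that $\eta\le\eta_0$ implies $y\le1/4$. In that case $|v-\bra\phi^2\ket^{1/2}|\le\sigma/2$, so
$$
\sigma/2\le v\le\tfrac32\bra\phi^2\ket^{1/2}.
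$$
In particular $r<0$, $\omega=\lambda v^2/3$ and $b\le13\omega$. Now \eqref{small} gives
\begin{align}
\bra w^2\ket+\bra\phi_>^2\ket&\le C\sigma^2\eta, \label{w}\\
\bra(\phi^2-v^2)^2\ket&\le C\bra\phi^2\ket\sigma^2\eta. \label{var}
\end{align}

These estimates control the modulus of the field. Its sign is controlled by the inequality
\begin{equation}
\|\Delta_h\phi\|\le\bigl(4+8\sqrt{K|h|}\bigr)\bigl(\|w\|+\|\phi_>\|\bigr), \label{rigid}
\end{equation}
where $\Delta_h\phi(x)=\phi(x+h)-\phi(x)$. It holds for every field configuration and is proved in Appendix~\ref{appA}. Squaring and averaging, we obtain from \eqref{w}
\begin{equation}
\bra(\Delta_h\phi)^2\ket\le C(1+K|h|)\sigma^2\eta. \label{sf}
\end{equation}

Let \eqref{rc} hold, put $\delta=(1+KL)\eta$, and suppose first that $\delta\le\eta_0$. By \eqref{block} and \eqref{sf},
\begin{align*}
\bra\phi^2\ket-\sigma^2&=\frac12\iint\rho(x)\rho(x')\bra(\Delta_{x-x'}\phi)^2\ket\,d^dx\,d^dx'\\
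&\le C\sigma^2\delta .
\end{align*}
Together with \eqref{var}, this gives
$$
\bra\Phi^4\ket\le\bra\phi^4\ket\le\bra\phi^2\ket^2+\bra(\phi^2-v^2)^2\ket\le\sigma^4(1+C\delta).
$$
Thus $R-1\le C\delta$. If $\delta>\eta_0$ the same inequality holds because $R<3$. Every solution of \eqref{rc} therefore satisfies
\begin{equation}
(R-1)\beta\le C(1+KL)\bigl[L^dn(b)+\ln(2+\beta)\bigr]. \label{master}
\end{equation}
The right side grows more slowly than $\beta$, so $\beta$ is bounded. The explicit bounds are evaluated in Appendix~\ref{appB}.

The argument is not tied to the conditions \eqref{rc}. Let $\Psi=\int\kappa\phi\,d^dx$ be a wavelet coefficient of scale $L$, with $\kappa$ real and
$$
\int\kappa=0,\qquad\int|\kappa|=1,\qquad\int|x||\kappa|\le c_0L.
$$
Suppose only that $\bra\Psi^2\ket\ge\sigma^2$. Then again $\bra\phi^2\ket\ge\sigma^2$, and for $\delta\le\eta_0$ Eq.~\eqref{sf} gives
$$
\sigma^2\le\int|\kappa(h)|\bra(\Delta_h\phi)^2\ket\,d^dh\le C\sigma^2\delta.
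$$
Hence \eqref{master} holds with $R-1$ replaced by 1.

\subsection{Existence at all scales}
Fix $V$ and $A_0$. Since $|r|+\lambda\sigma^2\le b$, the solutions of \eqref{rc} with $A\ge A_0$ are bounded. To apply the alternative of Sec.~\ref{wav}, it remains to exclude a sequence of solutions with $\lambda_j\to0$. We may assume that $A_j$ converges in $[A_0,\infty]$ and that $r_j\to r_0$.

Apply \eqref{energy} with a fixed $b>\sup_j\omega_j$. Since $q_k\ge4\pi^2V^{-2/d}$ for $k\ne0$, it gives $\bra\zeta^2\ket=O(|\ln\lambda_j|)$. From $\phi=\Phi+\zeta-\int\rho\zeta$ we get $\bra\phi^2\ket^{1/2}\le\sigma+2\bra\zeta^2\ket^{1/2}$, and so $\lambda_j\bra\phi^2\ket\to0$. Integration by parts in $\varphi$ gives $\bra\Phi\,\partial_\varphi U\ket=1$ and $\bra(\partial_\varphi U)^2\ket=\bra\partial_\varphi^2U\ket$. By the Schwarz inequality,
$$
1\le\sigma^2V\bigl(r_j+\tfrac12\lambda_j\bra\phi^2\ket\bigr).
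$$
Hence $r_0>0$. By continuity the moments of $\Phi$ tend to Gaussian ones, which contradicts $R<3$. The solutions thus stay in a compact subset of $\Omega$, and the trajectory reaches $A_0$. With Appendix~\ref{appB}, this proves the following.

\begin{theorem}\label{th1}
Let $N=1$, $d\ge1$, $V\ge L^d$, and let $\chi$ be any isotropic admissible wavelet. For all $\bar\lambda>0$ and $\bar m^2\in\R$, the trajectory reaches every scale $A>0$ and has no Landau pole. Every solution of \eqref{rc} with $A\le L$ satisfies
\begin{equation}
(\lambda_A\sigma^2+|m_A^2|)\,\sigma^2L^d\le C\,(L/A)^{2d}. \label{b1}
\end{equation}
If the wavelet obeys \eqref{fg}, the right side can be replaced by
\begin{equation}
C\,(L/A)^{d+1}\ln^{(d+3)/2}(2L/A). \label{b2}
\end{equation}
For $A\ge L$ it can be replaced by $C$. The constant depends only on $d$, $\chi$, $c_0$, $R$ and $\sigma^2L^{d-2}$, and not on the volume. The same bounds, without dependence on $R$, hold for all $(\lambda_A,m_A^2)\in\Omega$ such that $\bra\Psi^2\ket\ge\sigma^2$.
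\end{theorem}

By the last statement, the coupling cannot diverge at finite $A$ in any scheme that fixes the variance of one wavelet coefficient, whatever momenta are used to define the four-point vertex. For those schemes we do not claim existence of a solution.

\subsection{Comparison with the lattice}
The solvability of \eqref{rc} is not automatic. Consider the box scheme on a lattice of spacing $a$ with the standard kinetic term, so that the nearest-neighbor coupling is $J_{xx'}=a^{d-2}$. Let $\mathcal G$ be the two-point function and $\mathcal G'=1+J\mathcal G$. Fr\"ohlich's inequality \cite{Frohlich,FFS} bounds the connected four-point function, for all $\lambda>0$ and $r$, by
$$
-u_4(x_1,\ldots,x_4)\le\sum_x\mathcal G_{x_1x}\mathcal G'_{xx_2}\mathcal G_{x_3x}\mathcal G'_{xx_4}+\ldots,
$$
where the dots stand for the other two pairings. Sum over three points and use $\sum_x\mathcal G_{0x}=1/(a^d\Gamma^{(2)})$. The result is
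$$
\Gamma^{(4)}\le3a^{d-4}\bigl(2d+a^2\Gamma^{(2)}\bigr)^2 .
$$
In $d=4$ the lattice equations \eqref{rc} thus have no solution at small $a$ if $\Gamma^{(4)}>192$. In $d>4$ this happens for every $\Gamma^{(4)}>0$. The wavelet model has a solution in all these cases. The step that fails on the lattice is \eqref{rigid}: a lattice field can jump from $v$ to $-v$ without passing through zero.

\section{An example with a pole: the $O(N)$ model\label{ON}}
For $N$ components, the only change in \eqref{AH} is that $3/2$ becomes $(N+8)/6$. However, the field can now rotate at constant modulus, and we show that this changes the exact answer.

Take a band-limited wavelet and the box scheme. Parametrize the range \eqref{range} by
$$
\sigma^2=\frac N{Vm_R^2},\qquad R=1+\frac2N(1-g),\qquad0<g<1,
$$
so that $g\to0$ is the free limit. Expand $\phi=\sum_i\xi_ie_i(x)$, $\xi_i\in\R^N$, in the real orthonormal modes $e_0=V^{-1/2}$, $\sqrt{2/V}\cos kx$ and $\sqrt{2/V}\sin kx$ with $|k|<x_0/A$. Their number $\nu$ is finite. Fix a scale $A_0<x_0L/2\pi$, consider $A\ge A_0$, and suppose that
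\begin{equation}
\alpha:=\tfrac12(N-\nu-1)>2 \label{alpha}
\end{equation}
at $A_0$, and hence for all $A\ge A_0$.

As in the collective field method \cite{JS}, we pass to the invariants $G_{ij}=\xi_i\cdot\xi_j$, with $G_{00}=V|\Phi|^2$. The Lebesgue measure becomes a constant times $(\det G)^\alpha dG$ on positive definite matrices \cite{Muirhead}. The density of $G$ is therefore proportional to $e^{-S}$, where
\begin{align}
S(G)={}&-\alpha\ln\det G+\frac12\sum_i(q_i+r)G_{ii}\nonumber\\
&+\frac\lambda{4!}\int\Bigl(\sum_{ij}G_{ij}e_ie_j\Bigr)^2d^dx. \label{S}
\end{align}
This function is strictly convex for either sign of $r$. Its gradient vanishes at $G_*=\mathrm{diag}\,[2\alpha/(q_i+z)]$, where $z$ is the unique positive root of
\begin{equation}
z=r+\frac{\lambda\alpha}{3V}\sum_i\frac1{q_i+z}. \label{gap}
\end{equation}

Let us bound the fluctuations around $G_*$ uniformly in $\lambda$ and $r$. Let $y_j$ be the eigenvalues of $G_*^{-1}G$, and put
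$$
B=\sum_j(y_j-1-\ln y_j),\qquad Y=\max_j\max(y_j,y_j^{-1}).
$$
Since $|\ln y|\le y-\ln y$, we have $Y\le e^{1+B}$. Convexity of the last two terms of \eqref{S} gives $S-S_*\ge\alpha B$, where $S_*=S(G_*)$. We now use the standard dilation argument for log-concave densities. For $0<t<1$ and $G'=G_*+(1-t)(G-G_*)$, convexity gives $S(G')-S_*\le(1-t)(S(G)-S_*)$. Changing variables from $G$ to $G'$, we find
\begin{equation}
\bra e^{t\alpha B}\ket\le\bra e^{t(S-S_*)}\ket\le(1-t)^{-\nu(\nu+1)/2}. \label{conc}
\end{equation}
Let $\Theta$ be the supremum of $\bra Y^2\ket$ over $(\lambda,r)\in\Omega$ and $A\ge A_0$. Taking $t=2/\alpha$ shows that $\Theta$ is finite. As $N\to\infty$ at fixed $A_0$, taking $t=3/\alpha$ shows that $\bra e^{3B}\ket\to1$ uniformly. Then $Y\to1$ in probability and $Y^2$ is uniformly integrable, so $\Theta\to1$.

The matrix inequalities $Y^{-1}G_*\le G\le YG_*$ imply
\begin{equation}
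\Theta^{-1/2}\le\frac{z\bra G_{00}\ket}{2\alpha}\le\Theta^{1/2}. \label{z}
\end{equation}
On solutions of \eqref{rc} we have $\bra G_{00}\ket=N/m_R^2$, so $z$ stays in a compact subset of $(0,\infty)$.

We next find a direction of fluctuations that the interaction cannot suppress. At $A=A_0$ define
$$
\Xi(z)=\sum_{i\ne0}\frac{z^2}{(q_i+z)^2}>0.
$$
Let $D$ be the diagonal matrix with $D_{00}=1$ and $D_{ii}=-z^2/[\Xi(q_i+z)^2]$ for $i\ne0$. Because $\cos^2+\sin^2=1$,
$$
\sum_iD_{ii}e_i^2(x)=V^{-1}\Tr D=0.
$$
The quartic term of \eqref{S} is thus constant along $D$, and
\begin{align*}
\partial_D^2S&=\alpha\Tr(G^{-1}D)^2\le\alpha Y^2\Tr(G_*^{-1}D)^2\\
&=\frac{Y^2z^2}{4\alpha}\Bigl(1+\frac1\Xi\Bigr).
\end{align*}
By \eqref{alpha}, the density extended by zero to all symmetric matrices is twice continuously differentiable. It also decays rapidly. Integration by parts gives $\bra(G_{00}-\bra G_{00}\ket)\partial_DS\ket=1$ and $\bra(\partial_DS)^2\ket=\bra\partial_D^2S\ket$. The variance of $G_{00}$ is therefore at least $1/\bra\partial_D^2S\ket$, which is the Cram\'er--Rao bound. Divide by $\bra G_{00}\ket^2$ and use \eqref{z} and $N\ge2\alpha$. We find that any solution at $A_0$ must satisfy
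\begin{equation}
1-g\ge\frac1{\Theta^2}\,\frac{\Xi(z)}{1+\Xi(z)}. \label{obs}
\end{equation}

This condition fails in two situations. First, choose $A_0$ so that only the constant mode and the $2d$ lowest modes are present. Then \eqref{alpha} means $N\ge2d+7$. By \eqref{z}, the right side of \eqref{obs} has a positive lower bound independent of $g$, so there is no solution for $g$ close to 1. Second, let $d\ge4$ and fix $g$. As $A_0\to0$ we have $q_k\to k^2$ and $\Xi(m_R^2)\to\infty$. We can therefore choose $A_0$ with
\begin{equation}
g\,[1+\Xi(m_R^2)]>1. \label{land}
\end{equation}
As $N\to\infty$ we have $\Theta\to1$ and, by \eqref{z}, $z\to m_R^2$. Hence \eqref{obs} fails for all large $N$.

In either situation the trajectory cannot reach $A_0$, so it contains a sequence with $A_j\ge A_0$ that leaves every compact subset of $\Omega$. Suppose that $\lambda_j$ were bounded. Then $r_j$ would be bounded by \eqref{gap} and \eqref{z}, and so $\lambda_j\to0$. Equation \eqref{gap} would give a positive limit of $r_j$ along a subsequence. The limiting moments would be Gaussian, contrary to $g>0$. Thus $\lambda_j$ is unbounded. Finally, for $A\ge x_0L/2\pi$ only the constant mode is present, and the solution equals the initial one. We have proved the following.

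\begin{theorem}\label{th2}
Consider the $O(N)$ model in the box scheme with a band-limited wavelet, and fix $m_R>0$. The trajectory has a Landau pole at some $A_P\in(0,x_0L/2\pi]$ in each of the following cases:

(i) $N\ge2d+7$ and $g$ is sufficiently close to 1;

(ii) $d\ge4$, $g\in(0,1)$ is arbitrary, and $N$ is sufficiently large.

In case (ii), for any $A_0$ satisfying \eqref{land}, there is a pole with $A_P\ge A_0$ once $N$ is large enough.
\end{theorem}

Since $1+\Xi(m_R^2)=m_R^4VX(A_0)$, with $X$ taken at $r=m_R^2$, the condition \eqref{land} is the familiar one from the bubble sum at $N=\infty$ \cite{CJP}. Theorem~\ref{th2} shows that the pole survives at finite $N$, with all corrections included.

\section{Conclusions}
We have shown that the absence of a Landau pole in one-component wavelet-based $\phi^4$ theory, found at one loop in \cite{AH}, is an exact property of the model. It holds at any coupling, for either sign of the squared mass, for all isotropic admissible wavelets, and in any dimension. Its cause is the cost of a sign change in a smooth real field. The finiteness of the one-loop difference equation does not decide the question, since the $O(N)$ model has such an equation and still develops a pole.

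Theorem~\ref{th1} does not contradict the triviality theorems, and it does not imply an interacting limit at $A\to0$. It fixes two large-scale quantities and, following \cite{AH}, keeps the normalization of the field. The slope of $\Gamma^{(2)}(p)$ is left free, and the trajectory may enter the ordered region. If that slope were also fixed by a field renormalization factor $Z_A$, our bounds would not exclude $Z_A\to0$ at a finite scale.

We have not proved that the solution at a given $A$ is unique, nor that the powers in \eqref{b1} and \eqref{b2} are optimal. The $O(N)$ models with $2\le N\le2d+6$, and those with Gaussian wavelets, also remain open.

\appendix
\section{Sign changes of a smooth field\label{appA}}
Let $\psi$ be a real trigonometric polynomial with momenta $|k|\le K$. Let $v>0$ and $W=\||\psi|-v\|$, and let a prime denote the derivative in the direction of $h$. We first show that
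\begin{equation}
\|\psi'\|^2\le8W\|\psi''\|. \label{interp}
\end{equation}
Interpolation inequalities of this type are known in the theory of phase boundaries \cite{CSZ,CDFL}. We give a direct proof of the form needed here.

Let $\theta(t)=\max\{-v/2,\min(t,v/2)\}$ and $Q(t)=t-2\theta(t)$. Then $|Q(t)|\le||t|-v|$. The set $E=\{|\psi|<v/2\}$ has volume $|E|\le4W^2/v^2$, and $[\theta(\psi)]'=\psi'1_E$ almost everywhere. Integration by parts gives
\begin{align*}
\|\psi'\|^2-2\int_E\psi'^2&=-\int Q(\psi)\psi''\le W\|\psi''\|,\\
\int_E|\psi'|^3&=-2\int\theta(\psi)|\psi'|\psi''\\
&\le v\|\psi'\|\|\psi''\|.
\end{align*}
By H\"older's inequality, $\int_E\psi'^2\le(2W\|\psi'\|\|\psi''\|)^{2/3}$. If $\psi'\not\equiv0$, the ratio $t=\|\psi'\|^2/(W\|\psi''\|)$ thus satisfies $t\le1+2(4t)^{1/3}$. This forces $t<8$ and proves \eqref{interp}. Since $\|\psi''\|\le K\|\psi'\|$, it follows that $\|\psi'\|\le8KW$.

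We now estimate the transitions between the wells in the manner of Modica and Mortola \cite{MM}. Since $|\Delta_h\theta(\psi)|\le v$,
\begin{align*}
\|\Delta_h\theta(\psi)\|^2&\le v|h|\int_E|\psi'|\le v|h||E|^{1/2}\|\psi'\|\\
&\le16K|h|W^2 .
\end{align*}
From $\psi=Q(\psi)+2\theta(\psi)$ we obtain
$$
\|\Delta_h\psi\|\le\bigl(2+8\sqrt{K|h|}\bigr)W.
$$
Finally take $\psi=\phi-\phi_>$. Then $W\le\|w\|+\|\phi_>\|$ and $\|\Delta_h\phi_>\|\le2\|\phi_>\|$, which gives \eqref{rigid}.

\section{Evaluation of the mode sums\label{appB}}
Here $C$ may depend on the quantities listed in Theorem~\ref{th1}. For any $p>0$, the number of nonzero momenta with $|k|\le p$ is at most $CVp^d$. Since $f^2(Ap)/p^2$ is nonincreasing, \eqref{q} gives, uniformly in $V$,
\begin{equation}
n(b)\le C\int_0^\infty\ln\Bigl(1+\frac{bf^2(Ap)}{p^2}\Bigr)p^{d-1}dp. \label{nint}
\end{equation}
As $q_k$ is nondecreasing in $A$, the estimates for $A=L$ also cover $A>L$. We assume $A\le L$, and note that $bL^2=\beta/(\sigma^2L^{d-2})$.

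For a general wavelet, take $K^{2d+2}=c_\chi^2bA^{-2d}$. By \eqref{fpow}, $bf^2(Ap)/p^2\le(K/p)^{2d+2}$. Thus $q_k\ge b$ for $|k|>K$, and $n(b)\le CK^d$. Moreover, $(KL)^{d+1}$ is a constant multiple of $\beta^{1/2}(L/A)^d$, so $\ln(2+\beta)\le C(1+KL)$. Inequality \eqref{master} becomes
$$
\beta\le C(1+KL)^{d+1}\le C+C\beta^{1/2}(L/A)^d,
$$
which proves \eqref{b1}.

For a wavelet satisfying \eqref{fg}, put $\ell=\ln(2+\beta)$ and $t=Ap$. Then
$$
bf^2(Ap)/p^2\le C\beta t^{-2}e^{-2c_2t^2}.
$$
Take $K=C'\sqrt\ell/A$, with $C'$ so large that the right side is at most $e^{-c_2t^2}$ for $t>AK$. Then $q_k\ge b$ for $|k|>K$, and this region contributes at most $CA^{-d}$ to \eqref{nint}. For $t\le AK$ the logarithm in \eqref{nint} is at most $\ell+\ln(1+C/t^2)$. Hence $n(b)\le CA^{-d}\ell^{1+d/2}$, and \eqref{master} gives
$$
\beta\le C(L/A)^{d+1}\ell^{(d+3)/2}.
$$
The bound $\beta\le C(L/A)^{2d}$ already obtained implies $\ell\le C\ln(2L/A)$. This proves \eqref{b2}.

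\end{document}
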